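\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of a distinct distances bound\\ in the plane over prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that every nonempty set $A\subset\mathbb{F}_p^2$, with $p\equiv 3 \pmod 4$, has a point which determines at least
$$\min\left\{\frac{|A|^{2/3}}{7},\ \frac{p}{6}\right\}$$
distinct distances to the points of $A$. This contains the bound $|\Delta(A)|\gtrsim |A|^{\frac12+\frac{149}{4214}}$ for $|A|\ll p^{7/6}$ due to Iosevich, Koh, Pham, Shen and Vinh.

The proof consists of two dimension counts, and it uses no incidence theorem, energy estimate or form of B\'ezout's theorem. The first count adapts a construction of Lewko to the points of $A$ on one circle. The second rests on the classical polynomials attached to a set with few distances.
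\end{abstract}

\section{Introduction}

Erd\H{o}s \cite{erdos} asked how few distances $n$ points in the real plane can determine, and Guth and Katz \cite{guth} proved that there are always at least a constant times $n/\log n$. This paper concerns the same question over the field $\mathbb{F}_p$, where $p$ is a prime with $p\equiv 3\pmod 4$.

For $a=(a_1,a_2)\in\mathbb{F}_p^2$, write $\|a\|=a_1^2+a_2^2$. Given $A\subset \mathbb{F}_p^2$ and $a\in A$, put
$$\Delta_a(A)=\{\|a-b\|: b\in A\},\qquad \Delta(A)=\bigcup_{a\in A}\Delta_a(A).$$
We write $X\ll Y$ or $Y\gg X$ if $X\le CY$ for a constant $C$ independent of $p$ and $A$, and we use $\gtrsim$ when logarithmic factors may also be lost.

The bound $|\Delta(A)|\gg |A|^{1/2}$ is elementary. Bourgain, Katz and Tao \cite{bkt} were the first to beat it, by counting incidences between $A$ and its perpendicular bisectors. Stevens and de Zeeuw \cite{sdz} reached the exponent $8/15$ for $|A|\ll p^{15/11}$. Iosevich, Koh, Pham, Shen and Vinh \cite{ikpsv} then combined the incidence theorem of \cite{sdz} with an energy estimate on the paraboloid to show that
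\begin{equation}\label{old}
|\Delta(A)|\gtrsim |A|^{\frac{1128}{2107}}=|A|^{\frac12+\frac{149}{4214}}\qquad\text{for } |A|\ll p^{7/6}.
\end{equation}

Much more is known now. Using Rudnev's point-plane theorem, Murphy, Petridis, Pham, Rudnev and Stevens \cite{mpprs} proved that $\max_a|\Delta_a(A)|\gg |A|^{2/3}$ for $|A|\le p^{4/3}$, and that $\max_a|\Delta_a(A)|\gg p$ for $|A|\ge p^{5/4}$. In 2026, Lewko \cite{lewko} and, independently, Miao and Xie \cite{mx} proved the Szemer\'edi--Trotter theorem over $\mathbb{F}_p$ by the polynomial method; Yu \cite{yu} compares the two proofs. Le Quang-Ham \cite{ham} then obtained $|\Delta(A)|\gg|A|^{4/5}$ for $|A|\le p^{5/4}$, and Pham, Shen, Tran and Xue \cite{pstx} obtained $|\Delta(A)|\gg |A|/\log(2|A|)$ for $|A|\le p$.

Our aim is to prove \eqref{old} directly, using only linear algebra and the roots of polynomials in one variable. The argument gives the following stronger statement.
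\bigskip
\begin{theorem}\label{thm1}
Let $p\equiv 3\pmod 4$ be a prime, and let $A\subset\mathbb{F}_p^2$ be nonempty. Then
$$|\Delta(A)|\ \ge\ \max_{a\in A}|\Delta_a(A)|\ \ge\ \min\left\{\frac{|A|^{2/3}}{7},\ \frac{p}{6}\right\}.$$
In particular, if $|A|\ll p^{7/6}$, then $|\Delta(A)|\gg |A|^{2/3}\ge |A|^{\frac{1128}{2107}}$.
\end{theorem}

\begin{remark}
Up to constants, Theorem \ref{thm1} is contained in \cite{mpprs}, so our contribution is the proof. The shortest earlier route to \eqref{old} that we know is to prove Lewko's incidence theorem and then to apply the bisector and Cauchy--Schwarz argument of \cite{bkt}. Lewko's proof passes to a squarefree polynomial, checks that it stays squarefree for a generic slope, and proves a B\'ezout-type inequality for this polynomial and its derivative. The proof of Miao and Xie also needs a squarefree reduction and a B\'ezout theorem. Here these steps are replaced by Lemma \ref{indep}, which applies to any nonzero polynomial of the right degree. The passage through bisectors, incidences and isosceles triangles is not needed either.
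\end{remark}

\begin{remark}
The closest earlier work is \cite{lewko}. The idea of interpolating with an extra variable, and of counting roots in that variable to force vanishing of high order, is Lewko's. Differentiation along the interpolated family appears in \cite{mx}. In those papers the extra variable is the slope of a line, while ours is a center moving along a circle. Distances from many points on one line played a similar part in \cite{ikpsv}. The polynomials $g_a$ below are the standard ones for sets with few distances \cite{lrs, bbs}. The new feature is that multiplying them by the derivatives of a single polynomial gives a much larger independent family. To check this we use the familiar fact that a nonzero solution of a linear differential equation cannot vanish to high order where the leading coefficient is nonzero.
\end{remark}

Section 2 deduces Theorem \ref{thm1} from the existence of an auxiliary polynomial, and Section 3 constructs that polynomial. No result quoted above is used.

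\section{Proof of Theorem \ref{thm1}}

Put $n=|A|$ and $D=\max_{a\in A}|\Delta_a(A)|$, so that $1\le D\le n$. After a translation, $A$ contains the origin.

Since $p\equiv 3\pmod 4$, the field $K=\mathbb{F}_p(i)$, where $i^2=-1$, is a quadratic extension of $\mathbb{F}_p$. For $a=(a_1,a_2)\in A$, set $x_a=a_1+ia_2$ and $y_a=a_1-ia_2$. Then
$$\|a-b\|=(x_a-x_b)(y_a-y_b).$$
If $a\ne b$, then $x_a\ne x_b$ and $y_a\ne y_b$, and so $\|a-b\|\neq 0$. For $H\in K[x,y]$ we abbreviate $H(x_a,y_a)$ to $H(a)$. Let $V_d$ be the space of polynomials in $K[x,y]$ of degree less than $d$ in each variable. It has dimension $d^2$.

For $a\in A$, define
$$q_a=(x-x_a)(y-y_a),\qquad g_a=\prod_{\delta\in\Delta_a(A)\setminus\{0\}}(q_a-\delta)\ \in V_D.$$
As $q_a(b)=\|a-b\|$, we have
\begin{equation}\label{sep}
g_a(a)\ne 0,\qquad g_a(b)=0\quad\text{for all } b\in A\setminus\{a\}.
\end{equation}
Thus the $g_a$ are linearly independent, which gives the elementary bound $n\le D^2$. The next lemma gains a factor of about $k$, provided that some polynomial of degree comparable to $D$ satisfies
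\begin{equation}\label{van}
(\partial_y^jG)(b)=0\qquad\text{for all } b\in A \text{ and } 0\le j<k.
\end{equation}

\begin{lemma}\label{indep}
Suppose that $6D\le p$, and that a nonzero $G\in V_{6D}$ satisfies \eqref{van} for an integer $k\ge 1$. Then $(n-6D)k\le 49D^2$.
\end{lemma}

\begin{proof}
Let $A'$ be the set of $b\in A$ for which $G(x_b,y)$ is a nonzero polynomial in $y$. For every other $b\in A$, the factor $x-x_b$ divides $G$. The $x_b$ are distinct, so $|A'|>n-6D$. The polynomials
$$g_b\,\partial_y^jG\qquad (b\in A',\ 0\le j<k)$$
lie in $V_{7D}$, so it suffices to show that they are linearly independent.

Suppose that $\sum_{b,j} c_{b,j}\,g_b\,\partial_y^jG=0$ is a nontrivial relation, and choose $c_{a,s}\ne0$ with $s$ as large as possible. We set $x=x_a$ and compare orders of vanishing at $y=y_a$. Let $e$ be the order of $G(x_a,y)$. Since $e<6D\le p$, the derivative $(\partial_y^jG)(x_a,y)$ has order exactly $e-j$ for $0\le j\le e$. In particular $(\partial_y^eG)(a)\neq 0$, so \eqref{van} gives $e\ge k>s$.

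The terms with $j<s$ have order greater than $e-s$. So do the terms with $j=s$ and $b\ne a$, because $g_b(a)=0$. The one remaining term has order exactly $e-s$, because $g_a(a)\ne0$. Hence the sum is not zero, a contradiction.
\end{proof}

The polynomial $G$ is supplied by the following theorem, whose proof is given in Section 3.
\bigskip
\begin{theorem}\label{aux}
If $n\ge2$, then there is a nonzero $G\in V_{6D}$ which satisfies \eqref{van} for some integer $k\ge n/(3D)$.
\end{theorem}

\paragraph{Proof of Theorem \ref{thm1}:}
We may assume that $D<p/6$, and we must show that $n^2\le 343D^3$. This is clear if $n\le 12D$. If $n>12D$, then Theorem \ref{aux} and Lemma \ref{indep} give
$$\frac n2\cdot\frac{n}{3D}\le (n-6D)k\le 49D^2,$$
so $n^2\le 294D^3$. This proves the first assertion. If $n\ll p^{7/6}$, then $p\gg n^{6/7}\ge n^{2/3}$, and the second assertion follows. $\hfill\square$

\section{An auxiliary polynomial from the points on a circle}

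For $a\in A$, let $f_a=q_ag_a$. This is a nonzero polynomial of degree at most $D$ in each variable, and it vanishes on all of $A$ by \eqref{sep}. We will interpolate multiples of the $f_a$ as $a$ runs over a circle, and then send the center to infinity, where rotation about the center becomes $\partial_y$.

\paragraph{Proof of Theorem \ref{aux}:}
On the $n-1$ points of $A$ other than the origin, $\|a\|$ is nonzero and takes at most $D-1$ values. Hence, for some $\rho\ne0$, the set
$$B=\{a\in A: x_ay_a=\rho\}$$
has $m\ge (n-1)/(D-1)\ge n/D$ elements. The $x_a$ with $a\in B$ are distinct and nonzero. Take $k=\lceil m/3\rceil$, so that $k\ge n/(3D)$ and $3(k-1)<m\le 3k$.

The polynomials
$$F(x,y,t)=\sum_{l=0}^{k-1}F_l(x,y)\,t^l,\qquad F_l\in V_{6D},$$
form a space of dimension $36D^2k\ge 12D^2m$. The subspace $f_aV_{5D}$ of $V_{6D}$ has codimension $11D^2$, so the requirement
\begin{equation}\label{div}
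F(x,y,x_a)\in f_aV_{5D}\qquad\text{for all } a\in B
\end{equation}
amounts to $11D^2m$ homogeneous linear equations. It therefore has a solution $F\ne0$. Since $x_a\neq0$ for $a\in B$, dividing $F$ by a power of $t$ preserves \eqref{div}. So we may assume that $G=F(x,y,0)\in V_{6D}$ is nonzero.

To verify \eqref{van}, consider the derivation
$$L=t(x-t)\,\partial_x+(\rho-ty)\,\partial_y .$$
It raises the degree in $t$ by at most $2$. It contains no $\partial_t$, so we may substitute a value for $t$ either before or after applying it. At $t=x_a$, with $a\in B$, it becomes
$$x_a\big((x-x_a)\,\partial_x-(y-y_a)\,\partial_y\big).$$
This derivation annihilates $q_a$, hence also $f_a$, and so it sends multiples of $f_a$ to multiples of $f_a$. By \eqref{div}, each $(L^jF)(x,y,x_a)$ is therefore a multiple of $f_a$, and vanishes on $A$.

Now fix $b\in A$ and $0\le j<k$. We have shown that the polynomial $(L^jF)(x_b,y_b,t)\in K[t]$ has the $m$ distinct roots $x_a$, $a\in B$. Its degree is at most $k-1+2j\le 3(k-1)<m$, so it is identically zero. At $t=0$ the derivation $L$ becomes $\rho\,\partial_y$, and we conclude that
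$$\rho^j\,(\partial_y^jG)(b)=(L^jF)(x_b,y_b,0)=0.$$
Since $\rho\ne0$, this is \eqref{van}. $\hfill\square$

\begin{thebibliography}{99}

\bibitem{bbs} E. Bannai, E. Bannai and D. Stanton, \emph{An upper bound for the cardinality of an $s$-distance subset in real Euclidean space, II}, Combinatorica \textbf{3} (1983), 147--152.

\bibitem{bkt} J. Bourgain, N. Katz and T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem{erdos} P. Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly \textbf{53} (1946), 248--250.

\bibitem{guth} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. \textbf{181} (2015), 155--190.

\bibitem{ikpsv} A. Iosevich, D. Koh, T. Pham, C.-Y. Shen and L. A. Vinh, \emph{A new bound on Erd\H{o}s distinct distances problem in the plane over prime fields}, arXiv:1805.08900 (2018).

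\bibitem{lrs} D. G. Larman, C. A. Rogers and J. J. Seidel, \emph{On two-distance sets in Euclidean space}, Bull. London Math. Soc. \textbf{9} (1977), 261--267.

\bibitem{ham} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327 (2026).

\bibitem{lewko} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023 (2026).

\bibitem{mx} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190 (2026).

\bibitem{mpprs} B. Murphy, G. Petridis, T. Pham, M. Rudnev and S. Stevens, \emph{On the pinned distances problem in positive characteristic}, J. London Math. Soc. \textbf{105} (2022), 469--499.

\bibitem{pstx} T. Pham, C.-Y. Shen, D. T. Tran and B. Xue, \emph{Quadratic distances in even dimensions over prime fields} (also titled \emph{Distance conjectures via incidence theorems}), arXiv:2610.01795 (2026).

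\bibitem{sdz} S. Stevens and F. de Zeeuw, \emph{An improved point-line incidence bound over arbitrary fields}, Bull. London Math. Soc. \textbf{49} (2017), 842--858.

\bibitem{yu} H.-H. H. Yu, \emph{Two proofs and a tight Szemer\'edi--Trotter theorem}, arXiv:2610.10649 (2026).

\end{thebibliography}

\end{document}
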